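# Multifractal dimensions and island sizes of a model vascular network with reconnection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-similar vascular network of Mada and Tokihiro when a growing vessel stops on contact with another. Its dimensions were known only for length ratios $r\le r_\theta$, where no contact occurs. For every bifurcation angle $\theta\in(0,\pi/2)$ and every $r<1$, we express all the multifractal dimensions through one number, the growth rate $\rho$ of the surviving branches. We show that $1<\rho<2$ once vessels reconnect, and that $\rho$ also gives the power-law exponent of the island areas. For $r$ slightly above $r_\theta$ we prove that these exponents are true limits and find the exact order of $2-\rho$. The dimension has a cusp at $r_\theta$ exactly when $\pi/(2\theta)$ is an integer, as it is for the observed angle $\pi/6$.

## 1 Introduction

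In angiogenesis, new blood vessels sprout from old ones, elongate and bifurcate [1]. When growth is confined to a surface, as in the retina or a culture dish, the sprouts run into each other and fuse. The tree then becomes a network with closed islands.

Mada and Tokihiro [2] built this reconnection into a model based on the experiments of [3]. In its idealised version, each branch splits at angles $\pm\theta$ into two branches $r$ times as long. They determined the critical ratio $r_\theta$ up to which branches never meet. For $r\le r_\theta$ they computed the Hausdorff dimension and the multifractal dimensions $D_q$. For networks that do reconnect, their results on dimensions and island sizes are numerical. The range $r\le r_\theta$ is narrow: $r_{\pi/6}=0.553\ldots$, whereas one of their solvable cases gives $r=2^{-1/3}=0.79\ldots$.

The critical ratio goes back to Mandelbrot and Frame [4]. Taylor [5] and Riddle [6] studied the extreme paths of the same trees. Without reconnection the tree is an inhomogeneous self-similar set, for which see [7] and, with overlaps, [8]. That theory does not apply once branches stop, because stopping one branch may save another, and this destroys both self-similarity and monotonicity. Random trees with a stopping rule were simulated in [9, 10]. Bansaye, Raoul and Tomašević [11] solved a random model with one-sided orthogonal branching. We know of no rigorous determination of dimensions or island sizes for the present model with $r_\theta<r<1$.

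Here we treat the whole range $r<1$. In section 2 we define the network and bound the growth rate $\rho$ of its branches. Section 3 extends the formula of [2] for $D_q$ to all $r<1$. In section 4 we show that the exponent of the island areas is $d/2$, where $d=\log\rho/\log(1/r)$. This has the form of Mandelbrot's number–area rule [12]. Section 5 gives sharper results near $r_\theta$, and section 6 contains concluding remarks.

## 2 A model network with reconnection

Fix $0<\theta<\pi/2$ and $0<r<1$, and let $f_\pm(z)=1+re^{\pm i\theta}z$. For a word $w=w_1\cdots w_n$ in the letters $\pm$, put
$$f_w=f_{w_1}\circ\cdots\circ f_{w_n},\qquad I_w=f_w((0,1]),\qquad z_w=f_w(1).$$
We call $|w|=n$ the *generation* of $w$. The segment $I_w$ has length $r^n$ and direction $\theta S(w)$, where $S(w)$ is the number of letters $+$ minus the number of letters $-$. The mirror word is $\bar w$, and the empty word is the root.

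Let $T$ be the closure of $\bigcup I_w$, and let $K$ be the set of limit points of infinite paths. For $r\le r_\theta$ the $I_w$ are disjoint. For $r>r_\theta$ some $I_u$ other than the root meets the real axis ([2, 4]; see also Lemma 5).

During the time interval $(n,n+1]$, the tip of each existing branch $w$ of generation $n$ runs through the points $f_w(t-n)$. It is *stopped* as soon as it lies on a point that another branch has reached, earlier or at the same time. A branch that is never stopped is *complete*, and bifurcates into $w+$ and $w-$. This is the rule of [2] with lattice width zero. From now on a branch means the part actually laid down. The rule has two immediate consequences.

- **(R1)** A point common to two branches is the stopping point of the later one, or of both if they arrive together.
- **(R2)** The network is symmetric about the real axis, so a branch other than the root stops if it reaches that axis.

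Let $G_n$ be the closure of the union of the branches of generation at most $n$, and let $G$ be the closure of $\bigcup G_n$. Let $a_n$ be the number of complete branches of generation $n$, and put
$$\rho=\limsup_{n\to\infty}a_n^{1/n},\qquad d=\frac{\log\rho}{\log(1/r)}.$$
The *family* of $w$ consists of $w$ and its descendants. It lies in the closed disc $B(z_w,Rr^{|w|})$, where $R=1/(1-r)$. Positive constants $c,C$ never depend on the generation or the scale.

Call $w$ a *fork* if $w$, $w+$ and $w-$ are all complete. The next lemma is a quantitative form of the idea behind Moore's triod theorem [13].

**Lemma 1.** *There is $c_0>0$ such that, for every fork $w$ of generation $n$:*

*(a) every other fork $v$ of generation $n$ satisfies $|z_v-z_w|>c_0r^n$;*

*(b) a branch of generation less than $n$ that meets $B(z_w,c_0r^n)$ has an endpoint in $B(z_w,r^n)$.*

**Proof.** The three arms at $z_w$ have length at least $r^{n+1}$. They form the angles $2\theta,\pi-\theta,\pi-\theta$, all less than $\pi$. So for any unit vector, the direction of some arm has component at least $\kappa=\min(\cos\theta,\sin(\theta/2))$ along it. Hence a line within distance $\delta$ of $z_w$ meets an arm within distance $\delta/\kappa$ of $z_w$. Take $c_0=\kappa r/4$ and $\delta=c_0r^n$. By (R1) an older branch misses the arms, which gives (b).

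If $|z_v-z_w|\le\delta$, then $z_v$ lies in a convex sector between two arms of $w$. Some arm of $v$ leaves this sector within length $\delta/\kappa$, and so meets an arm of $w$. This contradicts (R1). ∎

**Lemma 2.** *Fix $R'>0$, and let $\sigma=\min(2,r^{-2})$. For $n\ge1$, a disc of radius $R'r^n$ meets at most $Cn$ branches of each generation $k\le n$, and at most $Cn\sigma^{k-n}$ branches of generation $k>n$.*

**Proof.** The parents of these branches are complete. Their number is one more than the number of words at which their lines of descent separate, and each such word is a fork. Those of generation $j$ end within $R'r^n+Rr^j$ of the centre. By Lemma 1(a) there are at most $C\max(1,r^{2(n-j)})$ of them. Summing over $j<k$ gives the bound for $k\le n$, and the bound $Cnr^{-2(k-n)}$ for $k>n$. The bound $Cn2^{k-n}$ follows by counting the ancestors of generation $n$. ∎

**Proposition 1.** *For all $\theta$ and $r$,*
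$$1<\liminf a_n^{1/n}\le\rho\le\min(2,r^{-2}).$$
*If $r>r_\theta$, then $\rho<2$, and there is $L_0$ such that every complete branch has a stopped descendant within $L_0$ generations.*

**Proof.** The upper bound follows from Lemma 2. Let $r>r_\theta$, let $I_u$ meet the real axis, and put $L_0=|u|\ge1$. Then $I_{wu}$ meets $I_{w\bar u}$, so these two branches cannot both be complete. Thus $a_{n+L_0}\le(2^{L_0}-1)a_n$, which gives the last two claims.

For the lower bound, call a path *leading* if $S=0$ in its even generations and $S=\pm1$ in its odd ones. All leading tips have the same abscissa $X(t)$. Its speed is $r^n$ for even $n$ and $r^n\cos\theta$ for odd $n$. We first show that all other paths stay strictly behind. (Without reconnection this can fail [6].)

Suppose that a growing tip lies to the right of all its earlier positions. Prolong its path by the negative real axis at the start, and by a horizontal half-line to the right at the tip. By (R1) and (R2) this curve is simple, so its total turning is zero by the theorem of turning tangents [14]. Hence $|\theta S|<\pi/2$ for the current branch. Since $S$ has the parity of $n$, the horizontal speed is at most $X'$, with equality only if $|S|\le1$.

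The running maximum of the abscissa therefore never grows faster than $X$, and it falls behind for ever once the path ceases to be leading. So a leading tip can be stopped only by meeting another leading tip.

The leading tips thus form a system of particles on a vertical line. At the end of generation $2k$, measure their gaps in the unit $2r^{2k+1}\sin\theta$, and put $\beta=r^{-2}$. In one step of two generations, each particle sends one child up and one child down by half a unit. Call a gap $g$ *short* if $g\le1$. If no two short gaps are adjacent, the step acts as follows.

- Across a short gap the facing children stop each other, and the other two form a pair with gap $\beta(g+1)$.
- A particle adjacent to no short gap gives a pair with gap $\beta$.
- A gap $g>1$ becomes $\beta(g-1)$.

The new particles come in consecutive pairs whose inner gaps exceed $1$, so the hypothesis persists. Call the gaps between pairs *outer*. An inner gap becomes outer after one step. A short outer gap $g$ becomes the outer gap $\beta^2g+\beta(\beta-1)$ after two steps.

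Hence, within a bounded number of steps, every gap is at some time an outer gap longer than $1$. Both its ends then split and create new gaps. No gap disappears, so the number of gaps at least doubles in a bounded number of steps. ∎

For $1<\lambda<\rho$, call $m$ a *record* if $a_k\le\lambda^{k-m}a_m$ for all $k\le m$. There are infinitely many records. At a record, $a_m\ge\lambda^m$ and
$$\#\{\text{branches of generation}\le m-\ell\}\le C\lambda^{-\ell}a_m,\tag{1}$$
with $C$ independent of $\ell$. There are also at least $a_m-a_{m-1}\ge(1-1/\lambda)a_m$ forks of generation $m-1$.

If $a_n^{1/n}$ converges, the ratio of consecutive records tends to $1$. Indeed, the maximum of $a_k\lambda^{-k}$ over $k\le n$ is then attained at some $k=n-o(n)$.

## 3 Multifractal dimensions of the network

As in [2], Murray's law gives a branch of generation $k$ the cross section $s^k$, where $s=2^{-1/\mu}$. We assume $0<\mu<2$; the usual value is $3/2$. Let $\nu$ be the measure with linear density $s^k$ on the branches of generation $k$.

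Since $\sigma r\le\sqrt2$, we have $\sigma rs<1$, so $\nu$ is finite by Lemma 2. Without reconnection it would be infinite for $r\ge2^{1/\mu-1}$. Define
$$Z(\delta,q)=\sup\sum_i\nu(B(x_i,\delta))^q,\qquad \tau(q)=\liminf_{\delta\to0}\frac{\log Z(\delta,q)}{\log\delta},\qquad D_q=\frac{\tau(q)}{q-1}.$$
The supremum is over disjoint discs centred in $G$, and $D_1$ is defined by continuity.

**Proposition 2.** *Let $q_c=\mu\log(\rho r)/\log2$, which is less than $1$. For all $\theta$, all $r<1$ and all real $q$,*
$$D_q=\begin{cases}1&(q\ge q_c),\\[4pt] \dfrac{\mu q\log r+\mu\log\rho-q\log2}{\mu(q-1)\log r}&(q<q_c).\end{cases}\tag{2}$$
*In particular, the upper box dimension of $G$ is $D_0=\max(1,d)$. If $a_n^{1/n}$ converges, the lower limit defining $\tau$ is a limit.*

For $r\le r_\theta$ we have $\rho=2$, and (2) is the formula of [2].

**Proof.** We have $q_c\le\mu/2$ because $\rho r\le\sqrt2$. We must show that $\tau(q)$ is the smaller of $q-1$ and $q+(\log\rho+q\log s)/\log r$.

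Let $r^{n+1}<\delta\le r^n$. If $B(x,\delta)$ meets no branch of generation less than $k$, where $k\le n$, then Lemma 2 gives
$$\nu(B(x,\delta))\le Cn\delta\sum_{j=k}^ns^j+Cn\sum_{j>n}\sigma^{j-n}(rs)^j\le Cn\delta s^k.\tag{3}$$
Every $x\in G$ is within $\delta/4$ of a branch of generation at most $n+n_0$, for a constant $n_0$. If that branch is shorter than $\delta/4$, replace it by its parent. We obtain a branch of some generation $k\le n+n_0$ and length at least $c\delta$ within $\delta/2$ of $x$. Therefore
$$\nu(B(x,\delta))\ge c\delta s^k.\tag{4}$$

Classify the discs of a packing by $k$. For $q\ge0$ take the largest $k\le n$ allowed in (3), and for $q<0$ take the $k$ of (4). In either case the class $k$ has at most $Ca_{k-1}r^{k-n}$ discs, where $a_{-1}=1$. Hence
$$Z(\delta,q)\le Cn^{|q|}\sum_{k=0}^{n+n_0}a_{k-1}r^{k-n}(\delta s^k)^q.$$
For any $\lambda'>\rho$, the terms are dominated by a geometric progression whose extreme terms have orders $\delta^{q-1}$ and $\lambda'^n(\delta s^n)^q$. This gives the required upper bound for $Z$.

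For the lower bound, discs centred on the root have measure between $c\delta$ and $Cn\delta$. So $Z\ge cn^{-|q|}\delta^{q-1}$.

Next let $m$ be a record for $\lambda<\rho$, and let $\delta\le c_0r^{m-1}/2$. The discs $B(z_w,\delta)$ at the forks of generation $m-1$ are disjoint, and there are at least $ca_m$ of them. By Lemma 1 and (1), at most $C\lambda^{-\ell}a_m$ of them meet a branch of generation less than $m-\ell$. For a large constant $\ell$, half of them therefore have measure between $c\delta s^m$ and $Cn\delta s^m$. Thus
$$Z(\delta,q)\ge cn^{-|q|}\lambda^m(\delta s^m)^q.$$
Take $\delta\asymp r^m$ and let $\lambda\to\rho$. If $a_n^{1/n}$ converges, every small $\delta$ admits such a record with $m/n\to1$, which gives the last claim. ∎

## 4 Size distribution of the islands

An *island* of $G$, or of $G_j$, is a bounded component of its complement. Let $N(A)$ and $N_j(A)$ be the numbers of islands of area at least $A$ in $G$ and in $G_j$. Put $N^*(A)=\sup_jN_j(A)$.

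Each collision closes a cycle, but that cycle could be very long, or a thin sliver between two nearly parallel paths. Two lemmas deal with these possibilities.

Fix a generation $n$ and a depth $L\le\infty$. The *pieces* are the single branches of generation less than $n$, together with the families of generation $n$ cut off after generation $n+L$. Assign each point of a branch to the branch that reached it first, breaking ties arbitrarily. Two pieces are *neighbours* if a branch of one stops at a point assigned to the other.

**Lemma 3.** *Among $P$ pieces there are at most $3P$ pairs of neighbours. Any point that a piece shares with another piece lies on one of its neighbours.*

**Proof.** By (R1), the set assigned to a piece is that piece with some stopping points removed. These sets are disjoint and connected. For finite $L$ the graph of neighbours is therefore a minor of a plane graph, so it is planar. The case $L=\infty$ follows by letting $L$ increase. The second claim holds because every branch through a point, except the one to which the point is assigned, stops there. ∎

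**Lemma 4.** *Let $L$ be finite, and let $F$ be the piece formed by the family of a branch $w$ of generation $n$. Suppose that two branches of $F$ meet, or that more than $(L+1)^3$ branches of $F$ stop on one other piece $O$. Then $G_{n+L}$ contains a simple closed polygon in $B(z_w,3Rr^n)$ that encloses area at least $c_Lr^{2n}$, with $c_L>0$.*

**Proof.** Rescale so that $F$ lies in the union $T_L$ of the $I_u$ with $|u|\le L$. If two branches of $F$, or two of $O$, meet, then that piece contains a simple closed polygon. As $T_L$ contains only finitely many such polygons, we are done. So assume that $F$ and $O$ are embedded trees.

For a fork $u$ of $F$, let $\Lambda_u$ be the closure of $I_{u+}\cup I_{u-}$. No point lies in three of these sets. By finiteness there is $\varepsilon_L>0$ such that no point is within $\varepsilon_L$ of three of them.

We claim that for some fork $u$ there are stopping points $x_1,x_2\in O$, descending from $u+$ and $u-$ respectively, both farther than $\varepsilon_L$ from $\Lambda_u$. Suppose not. At each word $u$ where the lines of descent of the stopping points on $O$ separate, we can then mark one side: either a side whose child is stopped, or one whose stopping points are all within $\varepsilon_L$ of $\Lambda_u$. Each stopping point lies on at most three marked sides, and it is determined by the generations of these sides. This allows at most $(L+1)^3$ points, a contradiction.

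Join $x_1$ to $x_2$ by an arc $\alpha$ in $F$ and an arc $\alpha'$ in $O$. By (R1) they form a simple closed polygon. The arc $\alpha$ contains the four-edge arc $\Lambda^*$ obtained by prolonging $\Lambda_u$ by the length $\frac12\min(\varepsilon_L,r^L)$ at each end.

Suppose that the enclosed area tends to zero along a sequence of such configurations. Pass to a subsequence in which $u$ and the lists of branches in the two arcs are fixed, and the endpoints and the position of $\alpha'$ converge. The limit arcs are injective except possibly at their endpoints.

The limit of $\alpha'$ contains $\Lambda^*$. Otherwise some fixed disc centred on $\Lambda^*$ would meet the polygons only in a diameter, and half of that disc would be enclosed. Since $\Lambda^*$ avoids the limit endpoints, it is a subarc of the limit of $\alpha'$.

Thus $\alpha'$ has three consecutive corners, tending to $z_{u+},z_u,z_{u-}$. The two edges between them are complete branches of equal length. As $r\ne1$, they are the two children of a fork of $O$, of the same generation as $u$. The end of this fork tends to $z_u$, which contradicts Lemma 1(a). ∎

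**Proposition 3.** *Let $r_\theta<r<1$. Then*
$$\limsup_{A\to0}\frac{\log N^*(A)}{\log(1/A)}=\frac d2.$$
*If $d<2$, as is always the case for $r\le1/\sqrt2$, the same holds for $N(A)$. If $a_n^{1/n}$ converges, these upper limits are limits.*

**Proof.** *Upper bound.* Let $A=r^{2n}$. Let $U$ be the union of $G_n$ and the closed squares of the $r^n$-grid that meet some $B(z_w,Rr^n)$ with $w$ complete of generation $n$. Then $G\subset U$, and $U$ has area at most $Ca_nA$.

For $j\le n$, the graph $G_j$ has no more islands than stopped branches. By Lemma 2, each side of a square meets at most $Cn^2$ branches of $G_n$. So the complement of $U$ has at most $Cn^2\sum_{k\le n}a_k$ components. An island of $G$, or of $G_j$ with $j>n$, either contains such a component or lies in $U$. Hence $N(A)$ and $N^*(A)$ are at most $Cn^2\sum_{k\le n}a_k$.

*Lower bound for $N^*$.* Let $m$ be a record for $\lambda<\rho$. Form the pieces with $n=m-\ell$ and $L=\ell+L_0$. By Proposition 1 the families contain at least $a_m$ stopped branches. By (1) and Lemma 3, the families that fail the hypothesis of Lemma 4 contain at most $C\lambda^{-\ell}(L+1)^3a_m$ of them. Fix $\ell$ so that this is at most $a_m/2$.

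A family has fewer than $2^{L+1}$ branches, so at least $ca_m$ families satisfy the hypothesis. By Lemma 2 we can select at least $c\lambda^n/n$ of the resulting polygons in disjoint discs.

Each of these discs meets at most $Cn^2$ branches of $G_{n+L}$, whose lines cut it into at most $Cn^4$ cells. So each polygon encloses an island of $G_{n+L}$ of area at least $cr^{2n}/n^4$. Letting $\lambda\to\rho$ proves the claim for $N^*$.

*Lower bound for $N$.* Assume $\rho r^2<1$. Fix $\eta>0$, and put $M=\lceil(1+\eta)n\rceil$ and $\delta=r^M$. Choose $\lambda'>\rho$ with $\xi=\max(r,\lambda'r^2)<1$.

The $\delta$-neighbourhood of $G_n$ covers an area at most $Cn^2r^n\delta=o(r^{2n})$ inside each polygon. The $\delta$-neighbourhood of the rest of $G$ has total area at most
$$C\sum_{k=n+1}^Ma_{k-1}r^k\delta\le Cn\,\lambda'^nr^{2n}\xi^{\eta n}.$$
If $\lambda$ and $\lambda'$ are close enough to $\rho$, this is $o(\lambda^nr^{2n}/n)$. Then half of the polygons enclose a point at distance at least $\delta$ from $G$, and hence an island of $G$ of area at least $\pi\delta^2$. Thus $N(\pi\delta^2)\ge c\lambda^n/n$. Now let $\lambda\to\rho$ and then $\eta\to0$.

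The last claim follows from the spacing of the records, since $N$ and $N^*$ are monotone. ∎

## 5 Properties of the network near the critical ratio

By *height* we mean the imaginary part. For a word beginning with $+$, let $\alpha_k\in[0,\pi]$ be the angle between its $k$th branch and the downward vertical. Then $\alpha_1=\pi/2+\theta$, and $\alpha_{k+1}$ is either $|\alpha_k-\theta|$ or $\min(\alpha_k+\theta,2\pi-\alpha_k-\theta)$.

Call the word *steepest* if the first value is always taken. All steepest words have the same angles $\alpha_k^*$, with $\alpha_2^*=\pi/2$ and $\alpha_k^*\le\max(\theta,\pi/2-\theta)$ for $k\ge3$. The infinite ones end at the height
$$h(r)=-\sum_{k\ge1}r^k\cos\alpha_k^*,$$
which is the quantity $\eta_\theta$ of [2].

The two values of $\alpha_{k+1}$ coincide only if $\alpha_k\in\{0,\pi\}$. If $\pi/(2\theta)$ is not an integer, this never happens on a steepest path, and we put $\omega=1$. Otherwise it eventually happens at every second step, and we put $\omega=\sqrt2$. There are $\asymp\omega^m$ steepest words of length $m$. One of length $i$ has at most $C\omega^{m-i}$ steepest extensions of length $m$.

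Let $k(w)$ be the length of the longest steepest prefix of $w$. That steepest paths are extremal is known [4, 5], but we need a quantitative form.

**Lemma 5.** *(a) The function $h$ has a single zero $r_\theta$ in $(0,1)$. It satisfies $h'(r_\theta)<0$ and $1/2<r_\theta<1/\sqrt2$.*

*(b) For $r\le r_\theta$ there is $c_1>0$ such that, if $w$ begins with $+$ and $|w|\ge2$, all of $I_w$ has height at least $c_1r^{k(w)}$.*

*(c) For $r=r_\theta$, the set $K$ meets none of the closed segments $\overline{I_w}$.*

**Proof.** (a) The function $h(r)/r=\sin\theta-\sum_{k\ge3}r^{k-1}\cos\alpha_k^*$ has negative derivative. We have $\cos\alpha_k^*\le(k-2)\sin\theta$, strictly for $k=4$, so $h(1/2)>0$. Also $\alpha_{k+2}^*\le\alpha_k^*$, so $\cos\alpha_k^*\ge\sin\theta$ for odd $k\ge3$. This gives $h(1/\sqrt2)<0$.

(b) Let $V$ be the bounded solution of $V(\alpha)=\cos\alpha+rV(|\alpha-\theta|)$ on $[0,\pi]$. It is continuous, and on $[0,\theta]$,
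$$V(\alpha)=\frac{\cos\alpha+r\cos(\theta-\alpha)}{1-r^2}.$$
This is concave and $V(0)>V(\theta)$, so $V\ge V(\theta)$ there. For $0<x<\theta$, using $r^2<1/2$,
$$V'(\theta+x)=-\sin(\theta+x)+\frac{r^2\sin(\theta-x)-r\sin x}{1-r^2}<-2\cos\theta\sin x<0.$$
The relation $V'(\alpha)=-\sin\alpha+rV'(\alpha-\theta)$ then shows that $V$ decreases strictly on $[\theta,\pi]$. So the steepest step gives a strictly larger value of $V$ than the other step whenever $0<\alpha<\pi$.

By telescoping, for $|w|=n$,
$$\operatorname{Im}z_w=h(r)+\sum_{k=1}^{n-1}r^{k+1}\bigl[V(|\alpha_k-\theta|)-V(\alpha_{k+1})\bigr]+r^{n+1}V(|\alpha_n-\theta|).$$
Suppose that $\alpha_n\le\pi/2$. Then $z_w$ is a lowest point of $I_w$, all terms are non-negative, and the last is at least $cr^n$. If $w$ is not steepest, the term $k=k(w)$ is at least $cr^{k(w)}$, because the $\alpha_k^*$ take finitely many values. This proves (b) in this case.

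If $\alpha_n>\pi/2$, then $I_w$ lies above the end of its last non-ascending ancestor other than the root, or above $z_+$ if there is none. The bound follows again.

(c) By (b), the real points of $K$ are the ends of steepest paths. Along such a path the branches that point leftwards have generation at least $4$ and are never consecutive. So its end has abscissa greater than $1+r^2-r^4/(1-r^2)>1$, and $K$ misses $[0,1]$. The general case follows by self-similarity, since by (b) the two subtrees of any branch lie on opposite sides of its axis. ∎

From now on $r=r_\theta+\varepsilon$ with $\varepsilon>0$ small, $c_1$ is the constant for $r_\theta$, and constants do not depend on $\varepsilon$. Each point $f_w(t)$, $0\le t\le1$, is within $C_1\varepsilon$ of its position at $r_\theta$. Let $m_\varepsilon$ be the largest integer with $c_1r_\theta^{m_\varepsilon}>2C_1\varepsilon$. Then $r^{m_\varepsilon}\asymp\varepsilon$.

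**Lemma 6.** *Let $w$ be stopped by $v$, and let $y$ be their longest common prefix. Apply $f_y^{-1}$, and reflect if necessary, so that $w$ becomes a word $w'$ beginning with $+$. Then $w'$ begins with a steepest word of length $m_\varepsilon$, and the stopping point has height at most $C_1\varepsilon$.*

**Proof.** The word $v$ becomes the root or a word beginning with $-$. By Lemma 5(b) its points have height at most $C_1\varepsilon$. Since $|v|\le|w|$, and $I_+$ meets neither the root nor $I_-$, we have $|w'|\ge2$. Lemma 5(b) now gives $c_1r_\theta^{k(w')}\le2C_1\varepsilon$. ∎

Let $D=\log2/\log(1/r_\theta)$, so that $1<D<2$. Put $\gamma=D/2$ if $\pi/(2\theta)$ is an integer, and $\gamma=D$ otherwise. Then $(\omega/2)^{m_\varepsilon}\asymp\varepsilon^\gamma$. The next estimate is analogous to the entropy loss caused by forbidding a long word in a shift [15].

**Proposition 4.** *For small $\varepsilon>0$,*
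$$2-C\varepsilon^\gamma\le\liminf a_n^{1/n}\le\rho\le2-c\varepsilon^\gamma.$$

**Proof.** The lower bound uses a standard count of words with forbidden factors. Write $m=m_\varepsilon$, and let $Q$ be the number of steepest words of length $m$. Let $t_n$ count the words of length $n$ that contain none of these, and none of their mirror images, as a factor. By Lemma 6, $a_n\ge t_n$. Also
$$t_{n+1}\ge2t_n-2Qt_{n+1-m},$$
where $t_j=0$ for $j<0$. Put $x=8Q2^{-m}\asymp\varepsilon^\gamma$. If $t_{j+1}\ge(2-x)t_j$ for all $j<n$, then $t_{n+1-m}\le2^{2-m}t_n$, because $mx$ is small. Hence $t_{n+1}\ge(2-x)t_n$, and the lower bound follows by induction.

For the upper bound, note that $h(r)\le-c\varepsilon$. So there is $m'=m+O(1)$ such that every steepest word $u$ of length $m'$ ends below the real axis. For each complete $w$, one of the paths $wu$ and $w\bar u$ then contains a stopped branch $v$. Charge the weight $2^{-|w|-m'}$ of the pair $(w,u)$ to $v$.

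For fixed $v$ and fixed $i=|w|+m'-|v|\ge0$, at most $C\omega^i$ pairs are charged to $v$. The total charge on $v$ is therefore at most $C2^{-|v|}\sum_i(\omega/2)^i\le C2^{-|v|}$.

Put $p_n=2^{-n}a_n$. The sum of $2^{-|v|}$ over the stopped branches of generation $j$ is $p_{j-1}-p_j$. Summing over all pairs with $|w|\ge n$ gives
$$c\varepsilon^\gamma\sum_{j\ge n}p_j\le p_n.$$
So these tail sums decrease by a factor at most $1-c\varepsilon^\gamma$ at each step. ∎

To prove that $a_n^{1/n}$ converges, we find many exact copies of the network inside itself. We now use pieces of infinite depth. Call $w$ *full* to depth $L$ if $wu$ is complete for every word $u$ of length $L$.

**Lemma 7.** *If $L$ is large enough and then $\varepsilon$ is small enough, the following holds. If $w$ is full to depth $L$ and its family has at most $400$ neighbours, then there is $u$ with $|u|\le L/2$ such that $f_{wu}(T)$ meets none of these neighbours.*

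**Proof.** Otherwise take counterexamples with $L\to\infty$ and $r\to r_\theta$, rescaled by $f_w^{-1}$. Along a subsequence, the closures of the neighbours converge in a large disc to at most $400$ compact sets. Each of these lies in a line or in $g(T)$ for some Euclidean motion $g$. Here $T$ and $K$ refer to the ratio $r_\theta$.

The limit sets cover $K$. By Baire's theorem, one of them contains some $f_u(K)$. No set $f_u(K)$ is covered by countably many lines. Indeed, Baire's theorem would then put $K$ in one line, which is impossible because $f_+$ rotates by $\theta$. So $f_u(K)\subset g(T)$.

An infinite steepest path from $z=1$ and its mirror image form a Jordan curve $\Gamma$, which closes at a real point $b\in K$. Side subtrees leave the path on both sides, and they miss $\Gamma$. So one of them lies inside $\Gamma$. Its limit set is not contained in $\Gamma$, so some $p\in K$ lies strictly inside. Extending $u$, we may assume that $g(0)$ is outside $f_u(\Gamma)$.

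In the counterexamples, $f_u(\Gamma)$ is approximated by two paths of complete branches, closed by an arbitrarily short segment near $f_u(b)$. The neighbour contains a path from its base, near $g(0)$, to a point near $f_u(p)$. By (R1) this path must pass through the short segment. It then still has a definite distance to travel, so it passes on a branch of bounded relative generation.

In the limit, $f_u(b)$ lies on some $g(\overline{I_y})$. By Lemma 5(c), $g(T)$ is a finite union of segments near this point. But it contains sets $f_{uu'}(K)$ arbitrarily near this point, a contradiction. ∎

Let $H$ be the family of the branch $+$. Call a branch $x+$ a *copy* if its family is $f_x(H)$. Steepest paths point downwards from their third branch on. So there is $p\ge2$ such that no steepest word contains $p$ equal letters in a row.

**Lemma 8.** *In Lemma 7, take $L\ge2p$ and $\varepsilon$ small enough. Then $v=wu+^p$ is a copy.*

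**Proof.** Write $v=x+$. Compare the actual family of $x$ with the family it would have in isolation, which is the image of the whole network under $f_x$.

Suppose that some branch lays a point in only one of these two processes. Then the path to this point was stopped earlier in only one process. That stop was caused either by a branch outside the family of $x$, or by a point that is itself laid in only one process. Repeating this, we go back in time along paths of tips until we reach a stop of the first, *external*, kind. If it occurs in generation $j$, the original point is within $Rr^j$ of it.

An external stop lies in $f_{wu}(T)$. By Lemmas 3 and 7, it is caused by a branch in the family of $w$. So the common prefix $y$ of Lemma 6 extends $w$ and is a proper prefix of $x$. In the coordinates of that lemma, the stop influences only heights at most $C_1\varepsilon+Rr^{m_\varepsilon}=O(\varepsilon)$.

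In the same coordinates $v$ becomes a word $v'$ with $2\le|v'|\le L$. This word is constant or contains $p$ equal letters in a row, so it is not steepest. By Lemma 5(b), all of $f_{v'}(T)$ has height at least $c_1r_\theta^L-C_1\varepsilon$. For small $\varepsilon$ it is therefore not influenced. ∎

**Proposition 5.** *For every $\theta$ there is $\varepsilon_0>0$ such that, for $r_\theta<r<r_\theta+\varepsilon_0$, the sequence $a_n^{1/n}$ converges. In this range the Hausdorff and box dimensions of $G$ both equal $d\in(1,2)$, and*
$$N(A)=A^{-d/2+o(1)}\qquad(A\to0).$$

**Proof.** Fix $L$ as in Lemmas 7 and 8. By Proposition 4, for small $\varepsilon$ every $\lambda<\rho$ close to $\rho$ satisfies $\lambda\ge3/2$ and $2^L-\lambda^L\le1/8$. Let $m$ be a record for $\lambda$, and put $n=m-L$.

At most $2^La_n-a_m\le a_n/8$ complete branches of generation $n$ fail to be full to depth $L$. The number of pieces is at most
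$$3\sum_{k<n}a_k\le6\lambda^{-L}a_m\le6(2/\lambda)^La_n\le7a_n.$$
By Lemma 3, fewer than $a_n/8$ families have more than $400$ neighbours.

Half of the complete branches of generation $n$ lie in $H$. So at least $a_n/4$ of them lie in $H$ and have a copy within $L$ generations. Hence, for arbitrarily large $k$, there are $J\ge c\lambda^k$ copies $x_1+,\ldots,x_J+$ in $H$ with $|x_i|=k$.

Every word $x_{i_1}\cdots x_{i_j}+$ is again a copy, so $a_{jk+1}\ge J^j$. Since $a_{i+1}\le2a_i$, it follows that $\liminf a_i^{1/i}\ge J^{1/k}$. Letting $k\to\infty$ and $\lambda\to\rho$ proves convergence.

The maps $f_{x_i}$ send $\overline H$ into itself. By Lemma 2, at least $cJ/k$ of them have disjoint images. Their attractor lies in $G$ and has Hausdorff dimension at least $\log(cJ/k)/(k\log(1/r))$ [16]. So the Hausdorff dimension of $G$ is at least $d$. Proposition 4 gives $1<d<2$, and Propositions 2 and 3 give the remaining claims. ∎

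For $1/2<r\le r_\theta$ the dimension is $\log2/\log(1/r)$, which has positive derivative. By Propositions 4 and 5, reconnection lowers it by an amount $\asymp\varepsilon^\gamma$. Since $D/2<1<D$, we obtain the following.

**Corollary.** *If $\pi/(2\theta)$ is an integer, the dimension of $G$ has a strict local maximum at $r=r_\theta$, and just beyond it*
$$D-\dim G\asymp(r-r_\theta)^{D/2}.$$
*For every other $\theta$, the dimension is differentiable at $r_\theta$, with positive derivative.*

For $\theta=\pi/6$ the first case applies, with $D=1.17\ldots$ and exponent $0.58\ldots$.

## 6 Concluding remarks

We have extended the multifractal formula of [2] from trees without contact to reconnecting networks, for all angles $\theta<\pi/2$ and all ratios $r<1$. The whole effect of reconnection is to replace the branching number $2$ by the growth rate $\rho$, which also governs the island areas. In particular, the information and correlation dimensions stay equal to $1$, however strong the reconnection is.

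Several questions remain open. We have no closed formula for $\rho$. Convergence of $a_n^{1/n}$ is proved only in a non-explicit interval above $r_\theta$; beyond it, our exponents are defined by upper limits. For $r>1/\sqrt2$ we have not excluded $d=2$, in which case the island law is proved only for the finite stages. Finally, we assumed a constant length ratio, so the variable and random branch lengths simulated in [2] are not covered.

## References

1. W. Risau, Mechanisms of angiogenesis, *Nature* 386 (1997), 671–674.
2. J. Mada and T. Tokihiro, Pattern formation of vascular network in a mathematical model of angiogenesis, arXiv:2106.06737 (2021).
3. S. Arima et al., Angiogenic morphogenesis driven by dynamic and heterogeneous collective endothelial cell movement, *Development* 138 (2011), 4763–4776.
4. B. B. Mandelbrot and M. Frame, The canopy and shortest path in a self-contacting fractal tree, *Math. Intelligencer* 21(2) (1999), 18–27.
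5. T. Taylor, *Computational Topology and Fractal Trees*, Ph.D. thesis, Dalhousie University (2005).
6. L. Riddle, The shape of symmetric binary trees, arXiv:2511.08471 (2025).
7. L. Olsen and N. Snigireva, $L^q$ spectra and Rényi dimensions of in-homogeneous self-similar measures, *Nonlinearity* 20 (2007), 151–175.
8. S. Baker, J. M. Fraser and A. Máthé, Inhomogeneous self-similar sets with overlaps, arXiv:1509.03589 (2015).
9. F. L. Forgerini, N. Crokidakis, S. N. Dorogovtsev and J. F. F. Mendes, Evolution of spatially embedded branching trees with interacting nodes, arXiv:1110.3315 (2011).
10. E. Hannezo et al., A unifying theory of branching morphogenesis, *Cell* 171 (2017), 242–255.
11. V. Bansaye, G. Raoul and M. Tomašević, Growing random planar network with oriented branching and fusion, arXiv:2604.19184 (2026).
12. B. B. Mandelbrot, *The Fractal Geometry of Nature*, Freeman (1982).
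13. R. L. Moore, Concerning triods in the plane and the junction points of plane continua, *Proc. Natl. Acad. Sci. USA* 14 (1928), 85–88.
14. H. Hopf, Über die Drehung der Tangenten und Sehnen ebener Kurven, *Compositio Math.* 2 (1935), 50–62.
15. D. A. Lind, Perturbations of shifts of finite type, *SIAM J. Discrete Math.* 2 (1989), 350–365.
16. J. E. Hutchinson, Fractals and self similarity, *Indiana Univ. Math. J.* 30 (1981), 713–747.
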